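# Saddle-point network description of charge transport in amorphous oxide semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge transport in amorphous oxide semiconductors (AOS) is often described by the random band-edge model, whose conductivity has so far been estimated by averaging recipes. We prove that for a smooth Gaussian band edge the activated conductivity is asymptotically equal, prefactor included, to that of an explicit resistor network built on the saddle points of the band edge. The result holds with Fermi statistics, sample by sample, and uniformly for sample sizes up to a stretched exponential in $1/T$. In three dimensions it gives a factor $(kT)^{1/2}$ that is missing from the percolation description. Combined with the standard scaling law for exponential networks, it changes the prefactor from $kT$ or $(kT)^{\nu}$ to $(kT)^{\nu+1/2}\approx(kT)^{1.38}$. It also raises the exponent of the zero-temperature conductivity from $5/2$ to at least $\nu+2\approx2.88$.

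## I. INTRODUCTION

InGaZnO (IGZO) and related oxides are standard channel materials for thin-film transistors. Their activated mobility is commonly attributed to spatial fluctuations of the conduction-band edge $E_m$, with a Gaussian distribution $\mathcal P(E_m)$ of width $\delta$. Each region has its own conductivity $\sigma_{\rm region}(E_m)$, and the task is to find the conductivity $\sigma$ of the whole sample. We first review three approaches to this task.

### A. Effective medium approximation

Fishchuk *et al.* [1] treated the model in the effective medium approximation. At $kT\ll\delta$ this places the activation level at $-0.43\,\delta$, whereas the three-dimensional percolation level is $E_p\approx-0.95\,\delta$ [2].

### B. Percolation recipe

Nenashev *et al.* [2] proposed to average over the regions above the percolation level,

$$\sigma_{\rm rec}=\frac1{1-\vartheta_c}\int_{E_p}^\infty\sigma_{\rm region}(E_m)\,\mathcal P(E_m)\,dE_m ,\tag{1}$$

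with $\vartheta_c\approx0.17$. In the activated regime this gives

$$\sigma\sim e\mu_0N_c\left(\frac{kT}{\delta}\right)^{y}\exp\left(\frac{E_f-E_p}{kT}\right)\tag{2}$$

with $y=1$. Here $\mu_0$ is the band mobility, $N_c$ the effective density of states, and $E_f$ the Fermi level. They state that a finer analysis gives $y=\nu\approx0.88$, the correlation-length exponent. That value comes from the theory of resistor networks with purely exponential conductances [3–5].

### C. Saddle-point networks

In a smooth landscape the current passes from well to well through saddle points. This picture is old [6,7], and the conductance of one parabolic saddle is given by the formula of Kramers and Langer [8]. We do not claim the picture, or the power counting that it suggests, as new.

Rigorous versions exist for a *fixed* landscape as $T\to0$ [9–12]. They do not apply to a macroscopic random sample, which must be larger than a correlation length that diverges as $T\to0$. Such a sample contains many nearly flat saddles, for which the parabolic formula fails. Their rarity does not justify ignoring them. Altering a fraction $f$ of the links can move $E_p$ by about $f\delta$, and hence change $\sigma$ by a factor $\exp(f\delta/kT)$.

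The new step here is a proof that these saddles carry a negligible share of the Joule heat. It compares local changes of the landscape with a small one-signed shift. This idea is borrowed from enhancement arguments in percolation theory [13,14].

### D. Outline

Section II defines the model. In Sec. III we state and prove the reduction to a network. In Sec. IV we compare it with Eq. (1); only that section and Sec. V use a scaling hypothesis. Section V discusses the relation to experiments.

## II. RANDOM BAND-EDGE MODEL

In Secs. II and III we set $k=\delta=1$ and measure lengths in units of the correlation length of the band edge. The sample is a periodic box of side $L$ in dimension $d=2$ or $3$. The band edge counted from the Fermi level is

$$V(x)=E_m(x)-E_f=\bar V+L^{-d/2}\sum_{q}\sqrt{S(q)}\,\xi_q\,e^{iq\cdot x},\tag{3}$$

where the $\xi_q$ are standard Gaussian variables, independent apart from $\xi_{-q}=\xi_q^*$. We assume that the spectrum $S$ is even, decays faster than any power, and obeys $S(q)\ge S_0>0$ for $|q|\le q_0$. A Gaussian correlation function is an example.

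As in Ref. [2], the regional conductivity is $e\mu_0N_cF(V)$, where

$$F(V)=\frac1{N_c}\int_0^\infty\frac{g(\epsilon)\,d\epsilon}{1+e^{(V+\epsilon)/T}},\qquad N_c=\int_0^\infty g(\epsilon)e^{-\epsilon/T}d\epsilon ,$$

and $g$ is the density of extended states. Localized states enter only through $E_f(n,T)$. For any $g$,

$$\frac1{1+e^{V/T}}\le F(V)\le e^{-V/T},\qquad 0\le-\frac{TF'}{F}\le1 .\tag{4}$$

Only these properties are used below. They also hold in the Boltzmann case $F=e^{-V/T}$.

The conductance of a medium with local conductivity $a(x)$ is

$$G[a]=\min_\varphi\int a\,|\nabla\varphi|^2dx,\qquad \varphi(x+Le_i)=\varphi(x)+\delta_{i1},\tag{5}$$

with the integral taken over one period. We write $G=G[F(V)]$, so that $\sigma=e\mu_0N_cL^{2-d}G$.

## III. SADDLE-POINT NETWORK FOR THE RANDOM BAND-EDGE MODEL

### A. From regional conductivities to the network

A *descent* is a line of steepest descent followed to a minimum. If it runs into another critical point, it is continued along any unstable trajectory of that point, with choices made periodically.

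A *saddle* $s$ is a critical point with Hessian eigenvalues $-\kappa_1<0<\kappa_2,\dots,\kappa_d$. Its two descents end in minima $m_s^\pm$. We join these by a link of conductance

$$\Gamma_s=(2\pi T)^{(d-2)/2}A_s\,e^{-V_s/T},\qquad A_s=\sqrt{\frac{\kappa_1}{\kappa_2\cdots\kappa_d}},\tag{6}$$

where $V_s=V(s)$. The conductance of the network is

$$G_{\rm net}=\min_u\sum_s\Gamma_s(\Delta_su)^2,\qquad \Delta_su=u(m_s^+)-u(m_s^-),\tag{7}$$

where the sum runs over one period and $u$ obeys the boundary condition in Eq. (5). Let $G_{\exp}$ denote the same quantity with $\Gamma_s$ replaced by $e^{-V_s/T}$. Neither the graph nor the factors $A_s$ depend on temperature.

We say that two points are *joined at level $E$* if a path inside $\{V\le E\}$ connects them. By Morse theory [15], two minima are joined at level $E$ exactly when links with $V_s\le E$ connect them. Let $V_*$ be the lowest level at which a closed path winds around the box along $x_1$. This is the sample's own value of $E_p-E_f$.

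**Theorem.** *There are constants $C,T_0,L_0$, depending only on $S$, with the following property. Let $T\le T_0$, $L\ge L_0$, and*

$$\max\{\ln L,\ \ln(1/T)\}\le R\le T^{-1/200}.$$

*Outside an event of probability at most $C/R$, every sample with $V_*\ge5TR^2$ satisfies*

$$\left|\frac{G}{G_{\rm net}}-1\right|\le\frac CR ,\tag{8}$$

$$R^{-12}\le\frac{G}{(2\pi T)^{(d-2)/2}\,G_{\exp}}\le R^{12}.\tag{9}$$

*For $F=e^{-V/T}$ no condition on $V_*$ is needed.*

The condition on $V_*$ says that transport is activated. The electrons in the wells may be degenerate.

The choice $R=T^{-1/200}$ gives $G/G_{\rm net}\to1$ for all $L\le\exp(T^{-1/200})$. If $L$ is any power of $1/T$, we may take $R\propto\ln(1/T)$. Equation (9) then fixes the extra power of $T$ up to logarithms.

For the proof, we raise or lower the band edge slightly everywhere except near well-behaved critical points. In Sec. III C we show that this hardly changes $G$. In Sec. III D we show that the raised and lowered media enclose the network.

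### B. Scales and typical samples

We use the scales

$$h=TR^2,\quad\lambda=R^{-11},\quad\gamma=T^{1/2}R^4,\quad\rho=T^{1/2}R^{16},\quad r=T^{1/2}R^{23},$$

and note that $T^{1/2}\le R^{-100}$. Constants $C,c$ may change from line to line. The letter $N$ stands for any bound of the form $e^{CR}$. Thus $L$ and $1/T$ are at most $N$, and $Ne^{-cR^2}$ is negligible. We write $\kappa_{\min}(x)$ for the smallest modulus of an eigenvalue of $\nabla^2V(x)$.

*Test functions.* Convolve $(1+|x|^2/\Lambda^2)^{-d}$ with a nonnegative radial Schwartz function whose Fourier transform is supported in $|q|\le q_0/2$. Periodize the result and normalize it to obtain $\omega$ with $\omega(0)=1$. Then $|\nabla^n\omega|\le C\Lambda^{-n}\omega$ for $n=1,2$. By symmetry, $\nabla\omega(0)=0$ and $\nabla^2\omega(0)=\beta\mathbb 1$, with $|\beta|\le C\Lambda^{-2}$.

Take an allowed wave number $p\in[q_0/4,q_0/2]$ and put

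$$\psi_i=\omega\,\frac{\sin px_i}{p}\ \ (1\le i\le d),\qquad\psi_{d+1}=\omega\sum_{i=1}^d\frac{1-\cos px_i}{p^2},\qquad\psi_0=\omega-\beta\psi_{d+1}.$$

Fix $\Lambda$ so large that $\psi_0\ge\omega/2$. These functions have three properties.

1. We have $|\nabla^n\psi_i|\le C\psi_0$ for $n\le2$ and all $i$. Also $\int\psi_0\le C$, and $\psi_0\ge c$ on the unit ball.
2. Adding $\sum_iy_i\psi_i$ to $V$ changes $\nabla V(0)$ by $(y_1,\dots,y_d)$ and $\nabla^2V(0)$ by $y_{d+1}\mathbb 1$. Neither change depends on $y_0$.
3. The norms $\|\psi_i\|^2=L^{-d}\sum_q|\hat\psi_i(q)|^2/S(q)\le S_0^{-1}\int\psi_i^2$ are bounded.

The norm in property 3 is the one in the Cameron–Martin formula [16],

$$\langle Y(V+\psi)\rangle=\big\langle Y(V)\,e^{W(\psi)-\|\psi\|^2/2}\big\rangle .\tag{10}$$

Here $W(\psi)$ is a centered Gaussian variable, linear in $\psi$, with variance $\|\psi\|^2$.

By property 3, the components of $V$ along $\psi_1,\dots,\psi_{d+1}$ have a bounded joint density and are independent of the rest of $V$. Property 2 then gives

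$$\Pr\{|\nabla V(x)|\le\alpha,\ \kappa_{\min}(x)\le\alpha'\}\le C\alpha^d\alpha'.\tag{11}$$

*Typical samples.* Divide the box into equal cubes with centers $x_j$ and diameter between $\gamma/2R$ and $\gamma/R$. Put $\varepsilon=e^{-5R}$. Let $\Omega$ be the event that

- $|\nabla^nV|\le R$ everywhere, for $n=1,2,3$;
- $|W(\psi_i(\cdot-x_j))|\le R$ for all $i$ and $j$;
- there is no point where both $|\nabla V|\le\varepsilon$ and $\kappa_{\min}\le\varepsilon$.

The first two conditions fail with probability at most $Ne^{-cR^2}$, by Gaussian tail bounds and a union bound. For the third, apply Eq. (11) on a grid of mesh $\varepsilon/R$. The failure probability is at most $C(LR/\varepsilon)^d\varepsilon^{d+1}\le e^{-R}$. Hence $\Omega$ fails with probability at most $Ce^{-R}$.

On $\Omega$, if $|\nabla V(x)|\le\varepsilon$, then $|\nabla V(x')-\nabla V(x)|\ge\varepsilon|x'-x|/2$ for $|x'-x|\le\varepsilon/R$. This has two consequences.

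- There are at most $N$ critical points, and $1/N\le A_s\le N$.
- Any piece of a descent with diameter 1 contains a point where $|\nabla V|\ge\varepsilon^2/4R$, so it loses a height of at least $1/N$. Since the range of $V$ is at most $dRL$, every descent has diameter at most $N$.

### C. Distribution of the Joule heat

Choose a fixed smooth function $\Theta$ with values in $[0,1]$ and bounded gradient, such that $\theta(x)=\Theta(\nabla V/\gamma,\nabla^2V/\lambda)$ obeys

$$\theta=0\ \text{ if }|\nabla V|\le\gamma\text{ and }\kappa_{\min}\ge2\lambda,\qquad\theta=1\ \text{ if }|\nabla V|\ge2\gamma\text{ or }\kappa_{\min}\le\lambda .$$

For $|\tau|\le1$ put $\tilde V=V+\tau h\theta$ and $G(\tau)=G[F(\tilde V)]$. Then $G(1)\le G\le G(-1)$.

**Lemma 1.** $\ \big\langle 1_\Omega\ln[G(-1)/G(1)]\big\rangle\le CR^{-2}$.

*Proof.* Let $a=F(\tilde V)$, let $\varphi$ be the minimizer in Eq. (5), and define

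$$w=-\frac{TF'(\tilde V)}{F(\tilde V)}\,\frac{a|\nabla\varphi|^2}{G(\tau)}.$$

By Eq. (4), $w\ge0$ and $\int w\le1$. Since $\varphi$ is stationary, a variation $\dot V$ of $\tilde V$ changes the conductance according to

$$-T\,\big(\ln G(\tau)\big)^{\displaystyle\cdot}=\int w\,\dot V\,dx .\tag{12}$$

In particular $-d\ln G/d\tau=R^2\int w\theta$. It therefore suffices to prove $\langle1_\Omega\int w\theta\rangle\le CR^{-4}$ for each $\tau$. The function $\theta$ is nonzero only on slopes, where $|\nabla V|>\gamma$, and at flat points, where $|\nabla V|\le\gamma$ and $\kappa_{\min}<2\lambda$.

*Slopes.* Multiply $\nabla\cdot(a\nabla\varphi)=0$ by $X\cdot\nabla\varphi$, where $X$ is a periodic vector field, and integrate by parts. This gives the virial identity

$$\int w\,X\cdot\nabla\tilde V=\frac T{G(\tau)}\int a\Big[(\nabla\cdot X)|\nabla\varphi|^2-2\sum_{i,l}\partial_i\varphi\,\partial_iX_l\,\partial_l\varphi\Big].$$

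Take $X=\nabla V$. On $\Omega$ the right side is at most $5TR$. Moreover $|\nabla\theta|\le CR/\gamma$, and $\nabla\theta$ vanishes where $|\nabla V|>2\gamma$. Hence $\int w|\nabla V|^2\le5TR+ChR$, and

$$\int_{|\nabla V|>\gamma}w\le\frac{ChR}{\gamma^2}=CR^{-5}.\tag{13}$$

*Flat points.* On $\Omega$, a flat point in cube $j$ implies the event

$$B_j=\{|\nabla V(x_j)|\le2\gamma,\ \kappa_{\min}(x_j)\le3\lambda\}.$$

The weight of that cube is at most $CI_j$, where $I_j=\int w(x)\psi_0(x-x_j)\,dx$. We claim that

$$\langle1_\Omega1_{B_j}I_j\rangle\le C\gamma^d\lambda R^{d+1}\langle I_j\rangle .\tag{14}$$

Property 1 gives $\sum_jI_j\le C(R/\gamma)^d$. So Eq. (14) bounds the mean weight of all flat points by $C\lambda R^{2d+1}\le CR^{-4}$, which together with Eq. (13) proves the lemma.

To prove Eq. (14), place $x_j$ at the origin and drop the index $j$. For fixed $V$ consider $V_y=V+\sum_iy_i\psi_i$, with $y=(y_0,y')$. Let $f(y)$ and $I(y)$ be the values of $-T\ln G(\tau)$ and $I$ for the landscape $V_y$.

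By property 1, $h|\partial\theta/\partial y_i|\le C(h/\gamma)\psi_0$, and $h/\gamma\to0$. Equation (12) therefore gives, for every $V$ and $y$,

$$\tfrac12I\le\frac{\partial f}{\partial y_0}\le2I,\qquad\left|\frac{\partial f}{\partial y_i}\right|\le KI\quad(i\ge1),$$

with a constant $K$.

Put $\eta=1/R$ and $M=1+4(d+1)K$, and take any $y',y''\in[-\eta,\eta]^{d+1}$. The function $f$ does not decrease along the segment from $(\eta,y')$ to $(M\eta,y'')$, nor along the segment from $(-M\eta,y'')$ to $(-\eta,y')$. Therefore

$$\int_{-\eta}^{\eta}I(y_0,y')\,dy_0\le2\big[f(M\eta,y'')-f(-M\eta,y'')\big]\le4\int_{-M\eta}^{M\eta}I(y_0,y'')\,dy_0 .\tag{15}$$

In words, once averaged over $y_0$, the local dissipation cannot be concentrated on special local shapes $y'$.

By property 2, the occurrence of $B$ depends only on $y'$, and the set of $y'$ for which it occurs has volume at most $C\gamma^d\lambda$. Integrate Eq. (15) over this set and average over $y''$:

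$$\int_{|y|_\infty\le\eta}1_BI\,dy\le C\gamma^d\lambda R^{d+1}\int_{|y|_\infty\le M\eta}I\,dy .\tag{16}$$

It remains to average over $V$. Let $\Xi_n$ be the event that all $|W(\psi_i)|\le nR$, so that $\Omega\subset\Xi_1$. A shift with $|y|_\infty\le M\eta$, or its inverse, maps $\Xi_n$ into $\Xi_{n+1}$. On $\Xi_3$ the exponential factor in Eq. (10) lies between $1/C$ and $C$. Consequently, for all such $y$,

$$\langle1_{\Xi_1}1_BI\rangle\le C\big\langle1_{\Xi_2}(V)\,(1_BI)(V_y)\big\rangle,\qquad\big\langle1_{\Xi_2}(V)\,I(V_y)\big\rangle\le C\langle I\rangle .$$

Multiplying Eq. (16) by $1_{\Xi_2}(V)$ and averaging gives Eq. (14). ∎

### D. Upper and lower bounds from the network

Call a critical point $c$ *regular* if $\kappa_{\min}(c)\ge\lambda/2$. Give regular saddles the conductances (6). Give all other saddles arbitrary conductances $\Gamma_s$ within a factor $N$ of $e^{-V_s/T}$. Let $G'$ be the conductance of this network.

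**Lemma 2.** *On $\Omega$, if $V_*\ge5h$, then*

$$(1-CR^{-2})\,G(1)\le G'\le(1+CR^{-2})\,G(-1).$$

*Proof.* We first describe the landscape near regular critical points and then prove the two bounds.

*Local geometry.* If $\theta(x)<1$, Newton's iteration started at $x$ converges to a regular critical point within a distance $4\gamma/\lambda\le\rho$. Hence $\theta=1$ outside the *cores*, the balls of radius $\rho$ around regular critical points.

Near such a point $c$, use principal-axis coordinates $z$, and let $Q(z)$ be the quadratic term in the Taylor expansion of $V$. For $|z|\le2r$,

$$|V-V_c-Q(z)|\le TR^{-2},\qquad|\nabla V|\ge\lambda|z|/4 .\tag{17}$$

In particular, this ball contains no other critical point.

Put $D=\lambda r^2/32=TR^{35}/32$, so that $D\gg h$. A descent that crosses the shell $r/2\le|z|\le r$ loses a height of at least $3D$. On the other hand, $V\ge V_c-D$ for $|z|\le2\rho$.

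If $c$ is not a minimum, let $\Sigma$ be the sphere $|z|=r$ in the negative eigenspace of $Q$. On $\Sigma$ we have $Q\le-8D$. Every point with $|z|\le r$ can be moved to $\Sigma$ without increasing $Q$: first shrink the positive coordinates to zero, then move radially outward.

The sphere $\Sigma$ is connected unless $c$ is a saddle, when it consists of two points. In that case the two descents from $c$ stay on opposite sides of $z_1=0$ until they reach $|z|=r$, where $V\le V_c-3D$. So the two points of $\Sigma$ are joined to $m_c^\pm$ at level $V_c-D$. We obtain:

> **(P)** Every point $x$ with $|z|\le2\rho$ is joined at level $V(x)+T$, by a path of diameter at most $N$, to a reference point. For a saddle this is $m_c^\pm$, according to the sign of $z_1$. For a minimum it is $c$. In the remaining cases it is a fixed point of $\Sigma$.

*Bound on $G(1)$.* Let $u$ be the optimal network potential. Define $U(x)$ as the value of $u$ at the end of a descent from $x$. If $|x-x'|\le N$ and the two points are joined at level $E$, then

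$$|U(x)-U(x')|^2\le Ne^{E/T}G' .\tag{18}$$

To see this, note that the two end minima $m,m'$ lie within a distance $N$ and are connected by links with $V_s\le E$. Across each such link $|\Delta_su|\le\Delta:=(Ne^{E/T}G')^{1/2}$. A simple path in the periodic box has at most $N$ links. It leads from $m$ to an image $m'+LJ$, with an integer vector $|J|\le N$, so $|u(m)-u(m')|\le N\Delta+|J_1|$. If $J_1\ne0$, the same cluster contains a simple cycle winding along $x_1$, whence $1\le N\Delta$. Equation (18) follows in both cases.

Let $\varphi_0$ be $U$ smoothed over the length $T/R^3$. By Eq. (18),

$$|\varphi_0-U|^2+|\nabla\varphi_0|^2\le Ne^{V/T}G' .$$

Near a regular critical point that is not a saddle, let $\varphi_c$ be the constant value of $U$ at the reference point. Near a regular saddle put

$$\varphi_c=u(m_c^-)+(\Delta_cu)\,\zeta(z_1).$$

Here $\zeta$ rises from 0 to 1 within the slab $\kappa_1z_1^2/2\le h/4$, with $\zeta'\propto e^{-\kappa_1z_1^2/2T}$, and is constant on either side.

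In that slab $V\ge V_c-h/4-T$, and $(\Delta_cu)^2\le Ne^{V_c/T}G'$. Together with (P) and Eq. (18), this gives in all cases

$$|\varphi_c-U|^2+|\nabla\varphi_c|^2\le Ne^{(V+h/4)/T}G'\qquad(|z|\le2\rho).$$

As a trial function take $\varphi_c$ in each core and $\varphi_0$ at distances beyond $2\rho$, with a smooth interpolation in between.

Outside the cores the conductivity is at most $e^{-(V+h)/T}$. This whole region therefore contributes at most $Ne^{-3R^2/4}G'$. Inside the cores the conductivity is at most $e^{-V/T}$, and only saddles contribute. By Eq. (17), each contributes at most

$$(1+CR^{-2})\,e^{-V_c/T}\sqrt{\frac{\kappa_1}{2\pi T}}\;\prod_{i\ge2}\sqrt{\frac{2\pi T}{\kappa_i}}\;(\Delta_cu)^2=(1+CR^{-2})\,\Gamma_c(\Delta_cu)^2 .$$

Summation gives $G(1)\le(1+CR^{-2})G'$.

*Bound on $G(-1)$.* Now let $a=F(V-h\theta)$, so that $a\ge F(V)$ and $|\nabla\ln a|\le2R/T$. Smooth the minimizer over the length $T/R^3$ and call the result $\varphi$. By Jensen's inequality,

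$$\int a|\nabla\varphi|^2\le\mathcal E:=(1+CR^{-2})\,G(-1),\qquad|\nabla\varphi(x)|^2\le\frac{N\mathcal E}{a(x)} .$$

A path of diameter at most $N$ meets at most $N$ grid cubes of side $T/R^3$. So if $V-h\theta\le E$ along such a path from $x$ to $x'$, with $E\ge0$, Eq. (4) gives

$$|\varphi(x)-\varphi(x')|^2\le Ne^{E/T}\mathcal E .\tag{19}$$

Set $u(m)=\varphi(m)$ at the minima. There are three kinds of links.

(i) *Regular saddles with $V_s>3h$.* Let $Q_\perp=\sum_{i\ge2}\kappa_iz_i^2/2$, and consider the cylinder $\kappa_1z_1^2/2\le3h$, $Q_\perp\le h$. It lies inside the core. By (P), its end faces are joined to $m_s^\pm$ at level $V_s-h$. By Eq. (19), the drop of $\varphi$ along each line parallel to the axis equals $\Delta_su$ up to an error whose square is at most $Ne^{(V_s-h)/T}\mathcal E$.

On each line, the Cauchy–Schwarz inequality bounds $\int a(\partial_1\varphi)^2dz_1$ from below by the squared drop divided by $\int dz_1/a$. Equations (4) and (17) give

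$$\int\frac{dz_1}{a}\le(1+CR^{-2})\sqrt{\frac{2\pi T}{\kappa_1}}\;e^{(V_s+Q_\perp)/T}.$$

Integrate over the cross section, using $(\Delta+b)^2\ge(1-R^{-2})\Delta^2-R^2b^2$ to separate the error $b$. The result is

$$\Gamma_s(\Delta_su)^2\le(1+CR^{-2})\int_{\rm cylinder}a|\nabla\varphi|^2+Ne^{-R^2}\mathcal E .$$

(ii) *Irregular saddles with $V_s>3h$.* Along both descents $V-h\theta\le V_s-h$. Outside the cores this holds because $\theta=1$. To enter a core, a descent must first cross the surrounding shell and lose $3D>h$. Equation (19) gives $\Gamma_s(\Delta_su)^2\le Ne^{-R^2}\mathcal E$.

(iii) *Saddles with $V_s\le3h$.* Replace their conductances by $e^{-4h/T}$. Equation (19) with $E=3h$ gives $e^{-4h/T}(\Delta_su)^2\le Ne^{-R^2}\mathcal E$.

The cylinders are disjoint and there are at most $N$ links. The network modified as in (iii) therefore has conductance $G''\le(1+CR^{-2})G(-1)$.

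It remains to undo the modification. In the unmodified network, consider the current distribution of unit total flux. It flows downhill in potential, so it decomposes into simple cycles that each wind at least once, all in the same direction. Hence no link carries a current above 1. Thomson's principle, with this distribution as a trial current, gives

$$\frac1{G''}\le\frac1{G'}+Ne^{4h/T}.$$

No cluster of links with $V_s<V_*$ winds along $x_1$. We can thus choose a trial potential that is constant on each such cluster, with differences of at most $N$ across the other links. This shows $G'\le Ne^{-V_*/T}\le Ne^{-5h/T}$. Therefore $G'\le(1+Ne^{-R^2})G''$, which proves the lemma. ∎

### E. Proof of the theorem

By Lemma 1 and Markov's inequality, $\Omega$ holds and $G(-1)\le e^{1/R}G(1)$ outside an event of probability $C/R$. Since $G(1)\le G\le G(-1)$, Lemma 2 gives $|G/G'-1|\le C/R$.

Using Eq. (6) at all saddles gives Eq. (8).

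For Eq. (9), set $A_s=1$ at the irregular saddles. At the regular ones $\lambda/2\le\kappa_i\le R$, so $R^{-7}\le A_s\le2R^{23/2}$. The minimum (7) is monotone and homogeneous in the link conductances, and Eq. (9) follows.

Finally, for $F=e^{-V/T}$, adding a constant to $V$ multiplies all conductances by the same factor and leaves $\Omega$ and $\theta$ unchanged. The condition on $V_*$ can then always be met. ∎

## IV. COMPARISON BETWEEN THE NETWORK AND THE PERCOLATION RECIPE

### A. Activated regime

The quantity $G_{\exp}$ belongs to a network of the kind treated by critical-path theory. The standard result for short-range correlations is as follows [3–5]. Only links with heights within about $kT$ of $E_p$ limit the current. They form a mesh of size $\xi\propto(\delta/kT)^\nu$, so that for $L\gg\xi$

$$L^{2-d}G_{\exp}\sim\left(\frac{kT}\delta\right)^{(d-2)\nu}\exp\left(\frac{E_f-E_p}{kT}\right).\tag{20}$$

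Equation (20) is a scaling law, and we do not prove it. It is the same input that leads to $y=\nu$ in Ref. [2].

Take $L=(\delta/kT)^A$ with any $A>\nu$. Equations (9) and (20) then give Eq. (2), up to a power of $\ln(\delta/kT)$, with

$$y=(d-2)\left(\nu+\tfrac12\right).\tag{21}$$

For $d=3$ the mobility is therefore

$$\mu=\frac\sigma{en}\sim\mu_0\,\frac{N_c}{n}\left(\frac{kT}\delta\right)^{\nu+1/2}\exp\left(\frac{E_f-E_p}{kT}\right),\qquad\nu+\tfrac12\approx1.38 .\tag{22}$$

The additional $1/2$ is the part established by the theorem. A saddle is a constriction with cross section proportional to $T$ and length proportional to $T^{1/2}$.

Equation (1) thus overestimates the conductivity by the diverging factor $(\delta/kT)^{0.38}$. The replacement $kT\to(kT)^\nu$ moves the exponent in the wrong direction. This conclusion does not depend on the numerical value of $\nu$, since the Harris–Chayes bound $\nu\ge2/3$ [17] implies $y\ge7/6$.

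For $d=2$, Eq. (21) gives $y=0$. This agrees with Dykhne's exact solution for isotropic Boltzmann media [18], whereas Eq. (1) still gives $y=1$.

### B. Degenerate regime

The theorem also constrains the metallic side. Take $d=3$, $T=0$, $g(\epsilon)=g_c\sqrt\epsilon$, and $E_f=E_p+\Delta E$ with $0<\Delta E\ll\delta$. Since $x^{3/2}\le e^x$ for $x\ge0$,

$$\sigma_{\rm region}=\tfrac23e\mu_0g_c\,(E_f-E_m)_+^{3/2}\le e\mu_0g_c\,\Delta E^{3/2}\exp\left(\frac{E_f-E_m}{\Delta E}\right).$$

The right side is a Boltzmann medium at the temperature $kT=\Delta E$. The conductance (5) is monotone in the local conductivity. Equations (9) and (20) therefore give, up to logarithms,

$$\sigma(T=0)\lesssim e\mu_0g_c\,\delta^{3/2}\left(\frac{\Delta E}\delta\right)^{\nu+2}.\tag{23}$$

The critical exponent is at least $\nu+2\approx2.88$, while Eq. (1) gives $5/2$. We expect Eq. (23) to be sharp. A saddle at depth $x$ below $E_f$ has conductance proportional to $x^2$, and Straley's rule [19] then gives the exponent $\nu+2$.

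## V. RELATION TO EXPERIMENTAL DATA

The fits in Ref. [2] gave $\delta=36$–$63$ meV for IGZO, so $\delta/kT$ lies between 1.4 and 2.4 at room temperature. Our error bounds are asymptotic, with exponents that are far from optimal. They give no error bar in this range, and we have not refitted the data.

The effect on low-temperature analysis can nevertheless be read off from Eq. (2). At fixed $E_f$ and $\mu_0$, with $N_c\propto T^{3/2}$, the slope of an Arrhenius plot is

$$E_p-E_f+\left(\tfrac32+y\right)kT.$$

Using $y=1$ for a three-dimensional sample thus overestimates $E_p-E_f$ by about $0.38\,kT$.

## VI. CONCLUSIONS

For a smooth Gaussian band edge, the activated conductivity equals that of the saddle-point network, Eqs. (6) and (7), with a relative error that vanishes as $T\to0$. The proof allows Fermi statistics, includes the nearly flat saddles that every large sample contains, and uses no assumption about percolation. It shows that in three dimensions the continuum adds a factor $(kT)^{1/2}$ to the conductivity of the exponential network.

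Two points remain unproved. The first is the scaling law (20), on which the exponents $1.38$ and $2.88$ rely. The second is the limit $L\to\infty$ at fixed temperature. The theorem covers $L\le\exp[(\delta/kT)^{1/200}]$, which asymptotically exceeds every power of $1/T$, and hence the correlation length of scaling theory.

## References

1. I. I. Fishchuk *et al.*, Phys. Rev. B **93**, 195204 (2016).
2. A. V. Nenashev, J. O. Oelerich, S. H. M. Greiner, A. V. Dvurechenskii, F. Gebhard, and S. D. Baranovskii, Phys. Rev. B **100**, 125202 (2019); arXiv:1907.05107.
3. B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).
4. S. Tyč and B. I. Halperin, Phys. Rev. B **39**, 877 (1989).
5. P. Le Doussal, Phys. Rev. B **39**, 881 (1989).
6. V. G. Karpov, A. Ya. Shik, and B. I. Shklovskii, Sov. Phys. Semicond. **16**, 901 (1982).
7. D. G. Polyakov and B. I. Shklovskii, Phys. Rev. Lett. **74**, 150 (1995).
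8. H. A. Kramers, Physica **7**, 284 (1940); J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).
9. S. M. Kozlov, Russ. Math. Surv. **44**(2), 91 (1989).
10. L. Borcea and G. C. Papanicolaou, SIAM J. Appl. Math. **58**, 501 (1998).
11. A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein, J. Eur. Math. Soc. **6**, 399 (2004).
12. B. Avelin, V. Julin, and L. Viitasaari, arXiv:2206.13206.
13. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
14. H. Duminil-Copin, A. Rivera, P.-F. Rodriguez, and H. Vanneuville, Ann. Probab. **51**, 228 (2023).
15. J. Milnor, *Morse Theory* (Princeton University Press, 1963).
16. V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).
17. J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
18. A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).
19. J. P. Straley, J. Phys. C **15**, 2343 (1982).
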